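# A short proof of well-posedness for the growth–coagulation equation with singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri, Laurençot and Si proved global existence of weak solutions to the growth–coagulation equation for kernels that are singular at the origin and grow at most linearly at infinity. We give a short, self-contained proof. When two clusters merge, we regard the larger one as the survivor. An explicit Euler scheme then becomes a product of positive linear operators, and compactness follows by splitting the initial datum into a bounded, compactly supported part and a small remainder. The argument needs only the moment of order $-\beta$ of the datum, rather than $-2\beta$. We also give a short proof of their uniqueness and continuous dependence results.

## 1. Introduction

### The problem

For $t,x>0$, consider

$$
\partial_t c+\partial_x(gc)=Q(c),\qquad c(0)=c_0\ge 0,
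$$

$$
Q(c)(x)=\frac12\int_0^xK(x-y,y)c(x-y)c(y)\,dy-c(x)\int_0^\infty K(x,y)c(y)\,dy .
$$

The hypotheses of Giri, Laurençot and Si [GLS] are the following.

**(H1)** $K\ge0$ is measurable and symmetric. For some $\beta,k>0$, $K(x,y)$ is at most $k(xy)^{-\beta}$ if $x,y<1$, at most $kxy^{-\beta}$ if $y<1<x$, and at most $k(x+y)$ if $x,y>1$.

**(H2)** $g\ge 0$ is continuous on $[0,\infty)^2$ and twice differentiable in $x$. Moreover $g(t,0)=0$, $|\partial_xg|<A$, and $\partial_x^2g$ is bounded.

Write $\langle\phi,f\rangle=\int_0^\infty\phi f\,dx$ and $\tilde\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. Set

$$
w_p(x)=x^{-p\beta}+x^p,\qquad w=w_1\ge1,\qquad X=L^1((0,\infty),w\,dx),\qquad \|f\|=\langle w,|f|\rangle ,
$$

and let $X_+$ be the positive cone of $X$. Inequalities between densities hold almost everywhere.

As in [GLS], a *weak solution on $[0,T]$* is a weakly continuous map $c:[0,T]\to X_+$ such that, for all $\phi\in W^{1,\infty}(0,\infty)$ and $t\le T$,

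$$
\langle\phi,c(t)\rangle=\langle\phi,c_0\rangle+\int_0^t\Big[\langle g(s,\cdot)\phi',c(s)\rangle+\frac12\iint K\tilde\phi\;c(s,x)c(s,y)\,dx\,dy\Big]ds. \tag{1}
$$

It is *global* if this holds for every $T$. A weakly continuous map into the separable space $X$ is locally bounded and strongly measurable, so we may take $c$ jointly measurable in $(t,x)$.

### Known results

The best known result for this class of equations is the following [GLS, Theorems 2.3 and 2.4, Proposition 5.1].

**Theorem A (Giri–Laurençot–Si).** *Assume (H1) and (H2).*

1. *If $0\le c_0\in L^1((x^{-2\beta}+x)dx)$, there is a global weak solution that belongs to $L^\infty(0,T;L^1((x^{-2\beta}+x)dx))$ for every $T$.*
2. *If $0\le c_0\in L^1(w_2\,dx)$, exactly one global weak solution belongs to $L^\infty(0,T;L^1(w_2\,dx))$ for every $T$. Two solutions on $[0,T]$ in this class satisfy $\|c_1(t)-c_2(t)\|\le C\|c_1(0)-c_2(0)\|$, where $C$ depends only on $T,k,A$ and their norms in this class.*

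Part 1 is the main theorem of [GLS]. Its proof combines characteristics, following Collet and Goudon [CG1, CG2], with Stewart's weak $L^1$ compactness method [S1] as developed by Laurençot [L1]. Earlier work on the equation is surveyed in [GLS].

For $g=0$, Part 1 is due to Barik, Giri and Laurençot [BGL], who use two de la Vallée-Poussin functions. Si and Giri [SG] use the same compactness method to include fragmentation and renewal, for kernels bounded near the origin. Measure-valued solutions for singular kernels and $g=0$ are constructed by Norris [N] and, under weak moment assumptions, by Ferreira and Pirnes [FP].

### The result

For existence we use only the following consequences of (H1) and (H2).

**(K)** $K\ge0$ is Borel and symmetric, and $(1+y)K(x,y)\le\kappa\,w(x)w(y)$ whenever $y\le x$.

**(G)** $g\ge0$ is continuous, $g(t,0)=0$, and $|g(t,x)-g(t,y)|\le A|x-y|$.

Indeed, for $y\le x$ in the three regions of (H1), $(1+y)K$ is at most $2k(xy)^{-\beta}$, $2kxy^{-\beta}$ and $4kxy$ respectively. So (K) holds with $\kappa=4k$, after changing $K$ on a null set. Note that (K) gives $K(x,y)\le\kappa w(x)w(y)$ for all $x,y$, and (G) gives $g\le Ax$.

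**Theorem B.** *Assume (K) and (G).*

**(a)** *For every $c_0\in X_+$ there is a global weak solution $c$. For each $T$ there is $C_T<\infty$ such that, for $t\le T$,*

$$
\|c(t)\|\le e^{At}\|c_0\|,\qquad \langle x^{-2\beta},c(t)\rangle\le\langle x^{-2\beta},c_0\rangle,\qquad \langle w_2,c(t)\rangle\le C_T\langle w_2,c_0\rangle. \tag{2}
$$

*The last two right-hand sides may be infinite.*

**(b)** *Suppose also that $\partial_xg$ exists and is continuous. If $c_1,c_2\in L^\infty(0,T;L^1(w_2\,dx))$ are weak solutions on $[0,T]$, then*

$$
\|c_1(t)-c_2(t)\|\le\|c_1(0)-c_2(0)\|\,\exp\Big(At+2\kappa\int_0^t\langle w_2,c_1+c_2\rangle\,ds\Big).
$$

Under (H2), the bound on $\partial_x^2g$ makes $\partial_xg$ a uniform limit of continuous difference quotients, so $\partial_xg$ is continuous. Hence Theorem B contains all of Theorem A.

### What is new

The main novelty is the proof. In a merger, let the larger cluster, of size $x$, survive and jump by the size $y<x$ of its partner. If the density of partners is frozen, this describes a positive *linear* evolution. It is bounded on $X$, because jump times rate is $yK(x,y)\le\kappa w(x)w(y)$. By density, compactness of its orbits need only be checked for bounded, compactly supported data. For such data, a second moment and a supremum bound suffice.

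| Step | In [GLS] | Here |
|---|---|---|
| Approximation | Characteristics, contraction and continuation, equivalence of mild and weak solutions | The explicit recursion (6) |
| Large sizes | Refined de la Vallée-Poussin theorem, convexity inequalities, a four-region estimate | Lemma 2(i) |
| Small sets | Two auxiliary lemmas on measurable sets, another four-region estimate | Lemma 2(ii) |
| Extraction | Dunford–Pettis, weak Arzelà–Ascoli, an upgrade of the topology | Weak compactness in $L^2$ and diagonal extraction |
| Uniqueness | DiPerna–Lions regularisation | A change of variables |

As a by-product, existence holds for every $c_0\in X_+$, which is the largest class the definition of solution allows. Both [GLS] and [BGL] require the moment of order $-2\beta$. To my knowledge this extension is new.

Several ingredients are classical. The outline of approximating and taking a weak $L^1$ limit is Stewart's [S1]. Euler's scheme is used as in the usual proof of Peano's theorem; explicit schemes for coagulation are analysed in [BF]. Freezing one factor of $Q$ also underlies the process of [DFT], which follows a unit of mass rather than the larger partner. Lemma 4 is a form of standard facts on weak $L^1$ convergence (see [L2]). Section 5 combines the classical sign computation [S2, GLS] with the usual passage to characteristics [CG2]. No result from these papers is assumed below.

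## 2. An explicit scheme

Let $c_0\in X_+$. For an integer $n\ge\max(1,2A,\|c_0\|)$, put $h=n^{-2}$ and $K_n=\min(K,n)$. Then $Ah\le\frac12$ and $hn\|c_0\|\le1$.

**Coagulation.** For $f,u\in X$ define

$$
B_n(f,u)(x)=\int_0^{x/2}K_n(x-y,y)f(x-y)u(y)\,dy-f(x)\int_0^\infty K_n(x,y)u(y)\,dy .
$$

In the gain term, $f$ is evaluated at the larger of the two sizes. Fubini's theorem and the symmetry of $K_n$ give

$$
\langle\phi,B_n(f,u)\rangle=\iint K_n(x,y)\big[\phi(x+y)\mathbf 1_{y<x}-\phi(x)\big]f(x)u(y)\,dx\,dy, \tag{3}
$$

$$
\langle\phi,B_n(f,f)\rangle=\frac12\iint K_n\tilde\phi\;f(x)f(y)\,dx\,dy . \tag{4}
$$

These integrals converge absolutely for bounded $\phi$. They also do so for $\phi=x^m$ when $\langle x^m,|f|\rangle<\infty$, since $K_n$ is bounded and $(x+y)^m\le2^{|m|}x^m$ for $y<x$.

**Growth.** For $j\ge0$ let $\tau_j(x)=x+hg(jh,x)$. This is an increasing bi-Lipschitz bijection of $(0,\infty)$, with

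$$
x\le\tau_j(x)\le e^{Ah}x,\qquad \tau_j'\ge1-Ah\ge e^{-2Ah}\ \text{ a.e.} \tag{5}
$$

Let $G_jf=(f/\tau_j')\circ\tau_j^{-1}$ be the push-forward of the density $f$, so that $\langle\phi,G_jf\rangle=\langle\phi\circ\tau_j,f\rangle$.

**The scheme.** Starting from $c^0=c_0$, define linear operators $P_j$ on $X$ and densities $c^j$ by

$$
P_jf=G_j\big(f+hB_n(f,c^j)\big),\qquad c^{j+1}=P_jc^j. \tag{6}
$$

We suppress their dependence on $n$.

**Lemma 1.** *For every $j$, the operator $P_j$ preserves non-negativity, $c^j\ge0$, and*

$$
\langle x^m,c^j\rangle\le\langle x^m,c_0\rangle\quad(m\le0),\qquad \langle x,c^j\rangle\le e^{Ajh}\langle x,c_0\rangle .
$$

*Proof.* Suppose that the assertions about $c^j$ hold, as they do for $j=0$. Then

$$
h\int_0^\infty K_n(x,y)c^j(y)\,dy\le hn\langle1,c_0\rangle\le1 .
$$

Hence $f+hB_n(f,c^j)\ge0$ whenever $f\ge0$. So $P_j$ preserves non-negativity and $c^{j+1}\ge0$.

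For $m\le0$ and for $m=1$, the function $x^m$ is subadditive. If the corresponding moment is finite, (4) gives $\langle x^m,B_n(c^j,c^j)\rangle\le0$. By (5), $G_j$ does not increase moments of order $m\le0$, and it multiplies the first moment by at most $e^{Ah}$. This closes the induction. ∎

## 3. Splitting the initial datum

Fix $T>0$, and put $M=e^{AT}\|c_0\|$ and $C=2A+6\kappa M$. By Lemma 1, $\|c^j\|\le M$ for $jh\le T$. We will use the inequality $xw\le2w_2$, which follows from $x^{1-\beta}\le\max(x^{-2\beta},x^2)$.

**Lemma 2.** *Let $jh\le T$ and $f\in X_+$.*

**(i)** *$\langle w_p,P_jf\rangle\le e^{Ch}\langle w_p,f\rangle$ for $p=1,2$.*

**(ii)** *Let $0<\varepsilon<R$, $\lambda>0$ and $D=2A+\kappa M\max_{[\varepsilon,R]}w$. If $f\le\lambda\mathbf 1_{(\varepsilon,R)}$ on $(0,R)$, then $P_jf\le e^{Dh}\lambda\mathbf 1_{(\varepsilon,R)}$ on $(0,R)$.*

*Proof.* (i) We may assume $\langle w_p,f\rangle<\infty$. Take $\phi=w_p$ in (3). The bracket is negative for $y\ge x$. For $y<x$ it is at most $(x+y)^p-x^p\le3x^{p-1}y$, and (K) gives

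$$
3x^{p-1}\,yK(x,y)\le3\kappa\,x^{p-1}w(x)w(y)\le6\kappa\,w_p(x)w(y).
$$

Thus $\langle w_p,f+hB_n(f,c^j)\rangle\le(1+6\kappa Mh)\langle w_p,f\rangle$. Finally, $w_p\circ\tau_j\le e^{2Ah}w_p$ by (5).

(ii) Dropping the loss term, we have for $x<R$

$$
B_n(f,c^j)(x)\le\kappa\int_0^{x/2}(wf)(x-y)\,(wc^j)(y)\,dy\le\kappa M\Big(\max_{[\varepsilon,R]}w\Big)\lambda\,\mathbf 1_{x>\varepsilon}.
$$

By (5), $G_j$ moves a density to the right and multiplies its values by at most $e^{2Ah}$. The claim follows. ∎

For integers $N\ge2$ let $F_N=N\mathbf 1_{(1/N,N)}$. Call a family $\mathcal F\subset X_+$ *almost dominated* if

$$
\lim_{N\to\infty}\ \sup_{f\in\mathcal F}\|(f-F_N)_+\|=0 .
$$

**Proposition 3.** *The family of all $c^j$, with $n$ arbitrary and $jh\le T$, is almost dominated.*

*Proof.* Let $\eta>0$. By dominated convergence there is $L$ with $\|(c_0-F_L)_+\|\le\eta$. Apply the linear operator $P_{j-1}\cdots P_0$ to the decomposition

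$$
c_0=\min(c_0,F_L)+(c_0-F_L)_+ .
$$

This gives $c^j=a^j+b^j$ with $a^j,b^j\ge0$. Lemma 2(i), with $p=1$ and $p=2$ respectively, yields

$$
\|b^j\|\le e^{CT}\eta,\qquad \int_R^\infty w\,a^j\,dx\le\frac2R\langle w_2,a^j\rangle\le\frac2R\,e^{CT}\langle w_2,F_L\rangle .
$$

Fix $R\ge L$ so that the last quantity is at most $\eta$. Lemma 2(ii) with $\varepsilon=1/L$ gives $a^j\le Le^{DT}\mathbf 1_{(1/L,R)}$ on $(0,R)$. Hence, for $N\ge\max(R,Le^{DT})$,

$$
\|(c^j-F_N)_+\|\le\|b^j\|+\int_R^\infty w\,a^j\,dx\le(e^{CT}+1)\eta .
$$

None of $L,R,D$ depends on $n$ or $j$. ∎

## 4. Passage to the limit

**Lemma 4.** *Let $(f_n)$ be an almost dominated sequence.*

**(i)** *A subsequence converges weakly in $X$. If $\langle\phi,f_n\rangle$ converges for every $\phi\in W^{1,\infty}$, then the whole sequence converges weakly.*

**(ii)** *If $f_n\rightharpoonup f$ in $X$, $\phi_n\to\phi$ a.e., and $|\phi_n|\le\Lambda w$ for a constant $\Lambda$, then $\langle\phi_n,f_n\rangle\to\langle\phi,f\rangle$.*

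*Proof.* Let $\delta_N=\sup_n\|(f_n-F_N)_+\|$, so that $\delta_N\to0$.

(i) Along a diagonal subsequence, for every $N$, the functions $\min(f_n,F_N)$ converge weakly in $L^2(1/N,N)$, and hence weakly in $X$, to some $f^N$. Since $\|f^N-f^{N'}\|\le\delta_N+\delta_{N'}$, the $f^N$ converge in $X$ to some $f$, with $\|f^N-f\|\le\delta_N$. Along the subsequence, $\limsup_n|\langle\phi,f_n-f\rangle|\le2\delta_N$ for all $N$ and all $|\phi|\le w$. This proves the first claim. The second follows because $W^{1,\infty}$ separates the points of $X$, so all subsequential weak limits coincide.

(ii) We have $\langle\phi,f_n\rangle\to\langle\phi,f\rangle$ and

$$
|\langle\phi_n-\phi,f_n\rangle|\le\langle|\phi_n-\phi|,F_N\rangle+2\Lambda\delta_N .
$$

Let $n\to\infty$, using dominated convergence, and then let $N\to\infty$. ∎

**Proof of Theorem B(a).**

*Step 1: the discrete weak form.* Let $\phi\in W^{1,\infty}$. For $jh\le s<(j+1)h$, put $u_n(s)=c^j$ and $\phi_{n,s}=\phi\circ\tau_j$. Summing the increments $\langle\phi,c^{j+1}-c^j\rangle$ given by (4) and (6), we obtain

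$$
\langle\phi,u_n(t)\rangle=\langle\phi,c_0\rangle+\int_0^{h\lfloor t/h\rfloor}I_n(s)\,ds, \tag{7}
$$

where

$$
I_n(s)=\Big\langle\frac{\phi_{n,s}-\phi}{h},u_n(s)\Big\rangle+\frac12\iint K_n\tilde\phi_{n,s}\;u_n(s,x)u_n(s,y)\,dx\,dy .
$$

By (G) and (K),

$$
\Big|\frac{\phi_{n,s}-\phi}{h}\Big|\le A\|\phi'\|_\infty w,\qquad |K_n\tilde\phi_{n,s}|\le3\kappa\|\phi\|_\infty w(x)w(y). \tag{8}
$$

So $|I_n|\le C_{\phi,T}$ on $[0,T]$, with a constant independent of $n$, and

$$
|\langle\phi,u_n(t)-u_n(s)\rangle|\le C_{\phi,T}\,(|t-s|+h)\qquad(s,t\le T). \tag{9}
$$

*Step 2: the limit.* By Proposition 3 and Lemma 4(i), there is a diagonal subsequence along which $u_n(t)$ converges weakly for every rational $t\ge0$. By (9), $\langle\phi,u_n(t)\rangle$ then converges for every $t\ge0$ and every $\phi\in W^{1,\infty}$. Lemma 4(i) gives

$$
u_n(t)\rightharpoonup c(t)\in X_+\qquad\text{for every }t\ge0 .
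$$

The map $f\mapsto\|(f-F_N)_+\|$ is convex and continuous, hence weakly lower semicontinuous. Therefore $\{c(t):t\le T\}$ is almost dominated. By (9), $t\mapsto\langle\phi,c(t)\rangle$ is continuous for $\phi\in W^{1,\infty}$. Applying Lemma 4(i) to $c(t_i)$ with $t_i\to t$ shows that $c$ is weakly continuous in $X$.

By Lemmas 1 and 2(i), $u_n$ satisfies (2) with $C_T=e^{CT}$. These bounds pass to $c$: test against $w$, $\min(x^{-2\beta},R)$ and $\min(w_2,R)$, let $n\to\infty$, and then let $R\to\infty$.

*Step 3: the equation.* Fix $s$. Since $g$ is continuous, $(\phi_{n,s}-\phi)/h\to g(s,\cdot)\phi'$ wherever $\phi$ is differentiable, hence a.e. By (8) and Lemma 4(ii), the first term of $I_n(s)$ converges to $\langle g(s,\cdot)\phi',c(s)\rangle$.

Also $K_n\tilde\phi_{n,s}\to K\tilde\phi$ pointwise. For each $x$, (8) and Lemma 4(ii) in the variable $y$ give

$$
\int_0^\infty (K_n\tilde\phi_{n,s})(x,y)\,u_n(s,y)\,dy\longrightarrow\int_0^\infty (K\tilde\phi)(x,y)\,c(s,y)\,dy .
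$$

For $s\le T$, the left side is bounded in absolute value by $3\kappa\|\phi\|_\infty Mw(x)$. So Lemma 4(ii) applies again, now in the variable $x$. Thus $I_n(s)$ converges to the bracket in (1). Since $|I_n|\le C_{\phi,T}$, dominated convergence in (7) gives (1). ∎

This proves the main theorem of [GLS].

## 5. Uniqueness and continuous dependence

**Proof of Theorem B(b).** Put $E=c_1-c_2$ and $S=Q(c_1)-Q(c_2)$.

*Step 1: coagulation.* The weight $w$ is subadditive and $w^2\le2w_2$. Hence

$$
\|Q(c_i)\|\le\iint K(x,y)\big(w(x)+w(y)\big)c_i(x)c_i(y)\,dx\,dy\le4\kappa\langle w_2,c_i\rangle\|c_i\| .
$$

So $S\in L^\infty(0,T;X)$. For a.e. time and every $|\phi|\le w$, Fubini's theorem and symmetry give

$$
\langle\phi,S\rangle=\frac12\iint K\tilde\phi\;E(x)\,(c_1+c_2)(y)\,dx\,dy .
$$

For $\phi=w\operatorname{sgn}E$ we have

$$
\tilde\phi(x,y)E(x)\le\big(w(x+y)-w(x)+w(y)\big)|E(x)|\le2w(y)|E(x)| .
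$$

Therefore

$$
\langle w\operatorname{sgn}E,S\rangle\le2\kappa\,\langle w_2,c_1+c_2\rangle\,\|E\| . \tag{10}
$$

*Step 2: transport.* For every $\Phi\in C^1_c([0,T]\times(0,\infty))$,

$$
\langle\Phi(t),E(t)\rangle=\langle\Phi(0),E(0)\rangle+\int_0^t\big[\langle\partial_s\Phi+g\,\partial_x\Phi,E\rangle+\langle\Phi,S\rangle\big]ds . \tag{11}
$$

For $\Phi=\chi(s)\phi(x)$, this follows from (1) and the product rule. A general $\Phi$ is a $C^1$ limit of polynomials multiplied by a fixed cutoff in $x$, so (11) holds for it too.

Let $Y_t(x)$ solve $\partial_tY_t=g(t,Y_t)$ with $Y_0(x)=x$. Since $g$ and $\partial_xg$ are continuous and $0\le g\le Ax$, the map $(t,x)\mapsto(t,Y_t(x))$ is a $C^1$ diffeomorphism of $[0,T]\times(0,\infty)$, with $\partial_xY_t>0$. Write $f^\sharp(t,x)=f(t,Y_t(x))\,\partial_xY_t(x)$.

In (11) take $\Phi(s)=\psi\circ Y_s^{-1}$ with $\psi\in C_c^1(0,\infty)$, so that $\partial_s\Phi+g\,\partial_x\Phi=0$. Since $\psi$ is arbitrary, a change of variables gives

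$$
E^\sharp(t)=E(0)+\int_0^tS^\sharp(s)\,ds\qquad\text{in }L^1(0,\infty),\text{ for every }t\le T .
$$

Use the right-hand side as the representative of $E^\sharp$. For a.e. $x$ it is absolutely continuous in $t$. Since $gw'\le g\le Aw$, the chain rule gives

$$
\partial_t\big[w(Y_t)|E^\sharp|\big]\le A\,w(Y_t)|E^\sharp|+w(Y_t)\operatorname{sgn}(E^\sharp)\,S^\sharp\qquad\text{a.e.}
$$

Integrating in $t$ and $x$ and changing variables back, we obtain

$$
\|E(t)\|\le\|E(0)\|+\int_0^t\big[A\|E\|+\langle w\operatorname{sgn}E,S\rangle\big]ds .
$$

Inequality (10) and Gronwall's lemma complete the proof. ∎
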